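\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,array,theorem}
\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}

\begin{document}

\title{Product cycles for the exceptional taut representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Bott and Samelson (\cite{BS}) attached a cycle to every critical point of a
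generic distance function on an orbit of an $s$-representation, that is, of
the isotropy representation of a symmetric space. Their cycles form a basis
of the $\mathbf Z_2$-homology. In particular these orbits are \emph{taut}:
each squared distance function $d_q(x)=|x-q|^2$ which is a Morse function is
perfect over $\mathbf Z_2$. The construction was later carried over to
isoparametric submanifolds (\cite{HPT}); see~\cite{Ce2} for a survey.

According to the classification of Gorodski and Thorbergsson (\cite{GT2}),
there are, up to orbit equivalence, just three further families of
irreducible representations of compact connected Lie groups with only taut
orbits. They are given by $\SO2\times\Spin9$ on $\R^2\otimes_\R\R^{16}$, by
$\U2\times\SP n$ on $\C^2\otimes_\C\C^{2n}$, and by $\SU2\times\SP n$ on
$S^3\C^2\otimes_\Q\Q^n$, where $n\geq2$. We call them \emph{exceptional}. The
purpose of this paper is to give an elementary proof of the main result
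of~\cite{GT1}.

\begin{thm}[Gorodski -- Thorbergsson]\label{thm:main}
Let $M$ be any orbit of an exceptional representation, and let $d_q$ be a
Morse function on $M$. For each critical point $p$ of $d_q$ there are a
closed manifold $\Gamma_p$, of dimension equal to the index of $p$, and a
smooth map $h_p:\Gamma_p\to M$ which sends one point to $p$, is an immersion
at that point, and sends all other points into $\{d_q<d_q(p)\}$. These cycles
represent a basis of $H_*(M;\mathbf Z_2)$. In particular, $M$ is taut.
\end{thm}

The proof in~\cite{GT1} determines the focal points of the orbits by means of
the Luna--Richardson reduction. The iterated bundles of Bott and Samelson
degenerate where two or three focal points collide, and they are cut open and
reglued there. Wiesendorf (\cite{W}) later dealt with such collisions in
general, and deduced the tautness of the exceptional representations from the
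geometry of their orbit spaces. His cycles are spaces of broken geodesics
which need not be manifolds, and their fundamental classes are obtained from
sheaf cohomology.

We will not need to locate any focal point of $M$. Apart from one orbit in
each sphere, which is already an orbit of an $s$-representation, we identify
an open dense part of $M$ with an open part of $S\times F$, where $S$ is a
round sphere and $F$ is an orbit of an $s$-representation of rank three. A
height function of $M$ then takes the form
\[ (a,y)\mapsto\langle a,A(y)\rangle, \]
where $|A|^2$ is, up to a constant, a height function of $F$, see
Section~\ref{sec:model}. The cycles of $M$ are obtained from those of $F$ by
the Cauchy--Schwarz inequality, see Section~\ref{sec:construction}. As
in~\cite{GT1}, they are written down for generic $q$; the remaining Morse
functions are reached by an isotopy.

The closest precedent for this argument is the proof by Miyaoka and Ozawa
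(\cite{MO}, see also~\cite{Ce1}) that taut submanifolds of $S^4$ lift to taut
submanifolds of $S^7$. From them we take the idea of extremizing a height
function along spheres and recognizing the square of the result as a height
function on the base. Our Lemma~\ref{lem:orbits} puts into coordinates the
known description of the orbit spaces (\cite{St,GL}, and~\cite{R} for the
quaternionic Gram matrix), and the rotations in Lemma~\ref{lem:rot} are
modeled on the quasi-projective spaces in Stiefel manifolds (\cite{J}). What
we add is the observation that these rotations produce the above formula,
for $\Spin9$ just as for $\SP n$, and the resulting cycles.

\section{The cycles of Bott and Samelson}\label{sec:BS}

Homology is taken with coefficients in $\mathbf Z_2$. Let $f$ be a Morse
function on a closed manifold $M$ and $p$ a critical point of index
$\lambda$. A \emph{linking cycle} at $p$ is a smooth map $h:\Gamma\to M$ from
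a closed $\lambda$-manifold with a base point $o$, such that $h(o)=p$, $h$ is
an immersion at $o$, and $f\circ h<f(p)$ on $\Gamma\setminus\{o\}$.

\emph{If every critical point has a linking cycle, then these cycles
represent a basis of $H_*(M)$, and $f$ is perfect.} We recall the reason. The
Hessian of $f$ is nonpositive on the image of $dh_o$, so $h$ meets the
ascending disc of $p$ transversally and exactly once. It misses the ascending
discs of the other critical points on that level. Thus $h_*[\Gamma]$ maps to
the generator belonging to $p$ in the relative homology of the sublevel sets
just above and just below $f(p)$, and the claim follows by induction over the
critical levels.

An orbit lies in a sphere about the origin, so that $d_q$ differs by a
constant from $2f_{-q}$, where $f_q(x)=\langle q,x\rangle$. We therefore work
with the height functions $f_q$. The one result on tautness that we use is
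the following.

\begin{thm}[Bott -- Samelson, \cite{BS}]\label{thm:BS}
Let $F$ be an orbit of an $s$-rep\-re\-sen\-ta\-tion and let $\xi$ be a
regular point, with isotropy group $Z$. Then $f_\xi$ is a Morse function on
$F$. Let $y$ be a critical point, and let $Z_1,\ldots,Z_r$ be the isotropy
groups of the successive singular points on the open segment from $-\xi$ to
$y$. Then
\[ Z_1\times_Z\cdots\times_Z Z_r/Z\to F,\qquad
   [k_1,\ldots,k_r]\mapsto k_1\cdots k_ry \]
is a linking cycle at $y$.
\end{thm}

For a product of round spheres, these cycles are just the products of some of
the factors. Beyond that case we only need products of a sphere or a point
with an orbit of $\SO3$ in the space $S^2_0\R^3$ of traceless symmetric
matrices.

The next lemma allows us to choose $q$ generically.

\begin{lem}\label{lem:dense}
Let $M$ be a closed submanifold of a sphere about the origin. Suppose that,
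for a dense set of $q$, the function $f_q$ is Morse and has linking cycles at
all critical points. Then every $f_q$ which is a Morse function has them.
\end{lem}

\Pf Let $p$ be a critical point of a Morse function $f_q$. Replacing $q$ by
$q-tp$ adds $\frac t2|x-p|^2$ to $f_q(x)-f_q(p)$. For small $t>0$ this leaves
$p$ critical with the same index and lifts all other critical points off its
level, and a linking cycle at $p$ for the new function is one for the old. So
we may assume that $p$ is the only critical point on its level.

Take $q'$ in the dense set close to $q$, and let $p'$ be the critical point
of $f_{q'}$ near $p$. By the Morse lemma with parameters, $f_{q'}-f_{q'}(p')$
agrees with $f_q-f_q(p)$ on a fixed neighborhood of $p$ after composition
with a diffeomorphism of $M$ close to the identity. Away from $p$ the level
is regular, so an isotopy fixed near $p$ matches the sets where the two
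functions are negative. This carries a linking cycle at $p'$ to one at $p$.
\EPf

\section{The product model}\label{sec:model}

We write the group of an exceptional representation as $G=K\times L$ and the
representation space as $V=W\oplus W$. An element $x=(x_1,x_2)$ is a matrix
with two columns, on which $L$ acts from the left and $K$ from the right. In
cases~2 and~3, $K$ is a subgroup of $\SP2$, which we are free to replace by a
conjugate. The last two columns of the table describe an $s$-representation
which will appear in Lemma~\ref{lem:orbits}.
{\small
\[ \setlength{\extrarowheight}{0.15cm}
\begin{array}{|c|c|c|c|c|c|}
\hline
\mbox{case} & K & L & W & \hat G & \R\oplus W\\
\hline
1&\SO2&\Spin9&\R^{16}&\SO2\times\SO7\times\SO8&\R^2\oplus\R^7\oplus\R^8\\
2&\U2&\SP n&\Q^n&\SO2\times\SO3\times\SO{4n-4}&\R^2\oplus\R^3\oplus\R^{4n-4}\\
3&\SU2&\SP n&\Q^n&\SO3\times\SO{4n-4}&S^2_0\R^3\oplus\R^{4n-4}\\
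\hline
\end{array} \]}

Put $N=\dim W$. The group $L$ is transitive on the unit sphere $S\subset W$.
We fix a point $e\in S$ and a subspace $E$ containing it as follows. In
cases~2 and~3, $e$ is arbitrary and $E=e\Q$. In case~1 we use the standard
model of the spin representation (see~\cite{Br,H}). There is a linear map
$v\mapsto P_v$ from $\R^9$ to the symmetric endomorphisms of $W$ with
\[ P_vP_w+P_wP_v=2\langle v,w\rangle I, \]
the products $P_vP_w$ with $|v|=|w|=1$ generate $L$, and $v\mapsto P_v$ is
equivariant. We fix a unit vector $v_0$, let $E=\ker(P_{v_0}-I)$, and take
$e\in E\cap S$. The isotropy group $L_e=\Spin7$ acts on $E\cap e^\perp=\R^7$
and $E^\perp=\R^8$ by its vector and spin representations. It is transitive
on the product $S^6\times S^7$ of their unit spheres, because $\Spin6=\SU4$
is transitive on $S^7$.

For $b\in W$ let $b^\perp$ denote the component in $E^\perp$, and put
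$\bar b=2\langle b,e\rangle e-b$. The map $b\mapsto\bar b$ is an orthogonal
involution.

Let $\Sigma$ be the blow-up of $S$ along $S\cap E$. Explicitly,
\[ \Sigma=\{(z,r,u)\in E\times\R\times E^\perp:|z|^2+r^2=|u|^2=1\}
   \,/\,(z,r,u)\sim(z,-r,-u). \]
This is a sphere bundle over a real projective space, of total dimension
$N-1$. The map $\pi:\Sigma\to S$, $\pi[z,r,u]=z+ru$, restricts to a
diffeomorphism from $\Sigma^\circ=\{r\neq0\}$ onto $S\setminus E$.

\begin{lem}\label{lem:rot}
There is a smooth map $\Sigma\to L$, $\sigma\mapsto g_\sigma$, such that
\[ g_\sigma e=\pi(\sigma)\qquad\mbox{and}\qquad
   g_\sigma^{-1}e=\overline{\pi(\sigma)}. \]
\end{lem}

\Pf Since $\langle g_\sigma e,e\rangle=\langle g_\sigma^{-1}e,e\rangle$, the
second equation follows from the first once we know that
$g_\sigma e+g_\sigma^{-1}e\in\R e$. Let $\sigma=[z,r,u]$.

In cases~2 and~3 write $z=e\zeta$ with $\zeta\in\Q$. Let $g_\sigma$ be the
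identity on the orthogonal complement of $e\Q\oplus u\Q$, and have the
matrix
\[ \begin{pmatrix}\zeta&-r\\ r&\zeta^*\end{pmatrix}\in\SP2 \]
in the basis $e,u$, where $\zeta^*$ is the conjugate quaternion. Then
$g_\sigma e=e\zeta+ru$ and $g_\sigma^{-1}e=e\zeta^*-ru$.

In case~1, $P_w$ interchanges $E$ and $E^\perp$ when $w\perp v_0$. Hence the
isometric map $v\mapsto P_ve$ takes $v_0^\perp$ onto $E^\perp$, and $\R^9$
onto $\R e\oplus E^\perp$. We can thus define unit vectors $w\perp v_0$ and
$v$ by
\[ P_we=u,\qquad P_ve=P_wz+re=P_w(z+ru). \]
Put $g_\sigma=P_wP_v$. Then $g_\sigma e=z+ru$ and
$g_\sigma+g_\sigma^{-1}=2\langle v,w\rangle I$.

Both definitions are smooth in $(z,r,u)$ and are unchanged when $(r,u)$ is
replaced by $(-r,-u)$. \EPf

Next we describe the orbits. Let $X=\{(\alpha e,b):\alpha>0,\ b\in W\}\subset
V$ and
\[ \mu:X\to\R\oplus W,\qquad \mu(\alpha e,b)=(\alpha^2-|b|^2,\,2\alpha b). \]
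Just like complex squaring on a half plane, $\mu$ satisfies
$|\mu(x)|=|x|^2$ and is a diffeomorphism onto the complement of the ray
$(-\infty,0]\times\{0\}$.

\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item[(a)] There is a $G$-invariant polynomial $\delta$ on $V$ such that
$\delta(\alpha e,b)=\alpha^2|b^\perp|^2$.
\item[(b)] The group $\hat G$ acts on $\R\oplus W$ as in the table, in such a
way that $x,x'\in X$ lie in one $G$-orbit if and only if $\mu(x),\mu(x')$ lie
in one $\hat G$-orbit.
\end{enumerate}
\end{lem}

\Pf In cases~2 and~3, let $\delta(x)=|x_1|^2|x_2|^2-|x_1^*x_2|^2$, the
product of the eigenvalues of the Gram matrix $x^*x$. Identify
$(t,e\zeta)\in\R\oplus E$ with the traceless Hermitian matrix with first row
$(t,\zeta)$. The component of $\mu(x)$ in $\R\oplus E$ is then
$2x^*x-|x|^2I$. The Gram matrix is a complete invariant for $L$, and $K$ acts
on it by conjugation. As $|\mu(x)|=|x|^2$, assertion~(b) holds for the action
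of $K\times\SO{E^\perp}$. The complexification of $\R\oplus E$ is
$\Lambda^2\C^4$ minus a trivial summand. Substituting
$\C^4=\C^2\oplus(\C^2)^*$ or $\C^4=S^3\C^2$, we see that $K$ acts on
$\R\oplus E$ as listed in the table.

In case~1, define the equivariant quadratic map $\eta:W\to\R^9$ by
$\langle\eta(b),v\rangle=\langle P_vb,b\rangle$. We have $\eta(e)=v_0$, hence
$|\eta(b)|=|b|^2$ for all $b$, and
$\langle\eta(b),v_0\rangle=|b|^2-2|b^\perp|^2$. Therefore (a) holds with
\[ 4\delta(x)=|x|^4-|\eta(x_1)+\eta(x_2)|^2. \]
Let $\hat G$ rotate the three summands $\R\oplus\R e$, $E\cap e^\perp$ and
$E^\perp$. The first component of $\mu(x)$ is
$(|x_1|^2-|x_2|^2,2\langle x_1,x_2\rangle)$. This expression is
$L$-invariant, and $K$ rotates it at double speed. The third component has
squared length $4\delta(x)$, and $|\mu(x)|=|x|^2$. So the lengths of all
three components depend only on the $G$-orbit of $x$. Conversely, suppose
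that they agree for $x$ and $x'$. Moving $x$ by $K$, and then back into $X$
by $L$, we make the first components equal, so that $\alpha=\alpha'$. An
element of $L_e$ then makes the other two equal. \EPf

Let $M\neq\{0\}$ be a $G$-orbit. \emph{We may assume that $x_1\neq0$ for all
$x\in M$.} Indeed, in cases~2 and~3 the matrices $2x^*x-|x|^2I$, $x\in M$,
fill a set of dimension at most three in $\R\oplus E=\R^5$, on which $\SP2$
acts as $\SO5$. After moving $M$ by an element of $\SP2$ and conjugating $K$
accordingly, this set misses the point $(-|x|^2,0)$ that corresponds to
$x_1=0$. In case~1, the orbit through a point $(0,b)$ consists of all
$(b'\cos t,b'\sin t)$ with $|b'|=|b|$. It is an orbit of the
$s$-representation of $\SO2\times\SO{16}$, for which Theorem~\ref{thm:main}
follows from Section~\ref{sec:BS}. We leave this orbit aside from now on.

By Lemma~\ref{lem:orbits}, $F=\mu(M\cap X)$ is an open subset of a
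$\hat G$-orbit. Our assumption makes it compact, so it is the whole orbit.
Define
\[ \Phi:\Sigma\times F\to M,\qquad\Phi(\sigma,y)=g_\sigma\,\mu^{-1}(y). \]

\begin{prop}\label{prop:model}
The map $\Phi$ restricts to a diffeomorphism from $\Sigma^\circ\times F$ onto
$M^\circ=\{x\in M:x_1\notin E\}$. Given $q=(q_1,\beta e)\in V$ with
$\beta>0$, put
\[ A(y)=\alpha q_1+\beta\bar b\quad\mbox{for }y=\mu(\alpha e,b)\in F,
   \qquad\xi=(|q_1|^2-\beta^2,\,2\beta\bar q_1). \]
Then
\begin{equation}\label{eqn:key}
f_q(\Phi(\sigma,y))=\langle\pi(\sigma),A(y)\rangle
\qquad\mbox{and}\qquad 2|A(y)|^2=f_\xi(y)+\mathrm{const}.
\end{equation}
\end{prop}

\Pf The inverse of $\Phi$ on $M^\circ$ is given by
$\sigma=\pi^{-1}(x_1/|x_1|)$ and $y=\mu(g_\sigma^{-1}x)$. With
$a=\pi(\sigma)$, Lemma~\ref{lem:rot} yields
\[ f_q(\Phi(\sigma,y))
 =\alpha\langle q_1,g_\sigma e\rangle+\beta\langle g_\sigma^{-1}e,b\rangle
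 =\alpha\langle a,q_1\rangle+\beta\langle\bar a,b\rangle
 =\langle a,A(y)\rangle. \]
Moreover,
\[ 2|A(y)|^2=(|q_1|^2+\beta^2)(\alpha^2+|b|^2)
  +(|q_1|^2-\beta^2)(\alpha^2-|b|^2)+4\alpha\beta\langle\bar q_1,b\rangle, \]
which equals $|q|^2|y|+\langle\xi,y\rangle$, and $|y|$ is constant on $F$.
\EPf

\section{The construction of the product cycles}\label{sec:construction}

Call $q=(q_1,\beta e)$, $\beta>0$, \emph{generic} if $\xi$ is
$\hat G$-regular and every critical point $p$ of $f_q$ on $M$ satisfies
$p\in M^\circ$ and $f_q(p)\neq0$.

\begin{lem}\label{lem:generic}
The $L$-translates of generic points are dense in $V$.
\end{lem}

\Pf The pairs $(x,q)\in M\times V$ such that $x$ is critical for $f_q$ form
the normal bundle of $M$, a connected real analytic manifold of the same
dimension as $V$. Consider on it the analytic function
$\theta(x,q)=\langle q,x\rangle\,\delta(q_2,x_1)$. For $q_2=\beta e$ it
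equals $f_q(x)\beta^2|x_1^\perp|^2$. If $q_1\notin E$ and $\beta>0$ is small,
then $A(y)\notin E$ for all $y\in F$. In this case~(\ref{eqn:key}) shows that
$f_q|_{M^\circ}$ attains a positive maximum, so $\theta$ is not identically
zero. The zero set of $\theta$ therefore has measure zero, and so has its
projection to $V$, which is closed and $L$-invariant.

A point outside this projection has $q_2\neq0$, and $L$ moves it to the form
$(q_1,\beta e)$ with $\beta>0$. The map $(q_1,\beta)\mapsto\xi$ is open, like
$\mu$, so a small perturbation makes $\xi$ regular. \EPf

By Section~\ref{sec:BS}, Theorem~\ref{thm:main} will be proved once we have a
linking cycle at each critical point $p$ of $f_q$ for generic $q$. Write
$p=\Phi(\sigma_p,y_p)$, put $a_p=\pi(\sigma_p)\notin E$, and let
$\epsilon=\pm1$ be the sign of $f_q(p)$ and $m>0$ its absolute value.

Since $(a_p,y_p)$ is a critical point of $\langle a,A(y)\rangle$ on
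$S\times F$, we have $A(y_p)=\epsilon ma_p$. For $y$ near $y_p$ choose
$R_y\in\SO W$, depending smoothly on $y$, with $R_{y_p}=I$ and
$R_ya_p=\epsilon A(y)/|A(y)|$. The substitution $a=R_ya'$ separates the
variables:
\[ \langle a,A(y)\rangle=\epsilon\,|A(y)|\,\langle a',a_p\rangle. \]
By~(\ref{eqn:key}), $\epsilon|A|$ is near $y_p$ a function of
$f_{\epsilon\xi}$ with positive derivative. Hence $y_p$ is a critical point
of the Morse function $f_{\epsilon\xi}$ on $F$, say of index $k$. It follows
that $p$ is nondegenerate, of index $k+N-1$ if $\epsilon=1$ and of index $k$
if $\epsilon=-1$.

Let $h:\Gamma\to F$ be the cycle of Theorem~\ref{thm:BS} for
$f_{\epsilon\xi}$ at $y_p$, and write $A$ also for $A\circ h$. Then
$\dim\Gamma=k$ and
\begin{equation}\label{eqn:ineq}
\epsilon|A|<\epsilon m\qquad\mbox{on }\Gamma\setminus\{o\}.
\end{equation}

\bigskip
\textsc{Positive critical value}
\bigskip

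Here the cycle is a product:
\[ \Gamma_p=\Sigma\times\Gamma,\qquad
   h_p(\sigma,\gamma)=\Phi(\sigma,h(\gamma)). \]
It has dimension $k+N-1$, and
\[ f_q(h_p(\sigma,\gamma))=\langle\pi(\sigma),A(\gamma)\rangle
   \leq|A(\gamma)|\leq m=f_q(p). \]
Equality forces $\gamma=o$ and $\pi(\sigma)=a_p$, hence $\sigma=\sigma_p$. At
that point $h_p$ is an immersion, because $h$ is one and $\Phi$ is a local
diffeomorphism. So $h_p$ is a linking cycle.

\bigskip
\textsc{Negative critical value}
\bigskip

Here we let $\pi(\sigma)$ point in the direction opposite to $A(\gamma)$,
allowing a small shift to ensure smoothness. By~(\ref{eqn:ineq}), the
function $\psi=|A|^2-m^2$ on $\Gamma$ is positive except at $o$. Using Sard's
theorem, choose a regular value $c\in E^\perp$ of
$A^\perp/\psi:\Gamma\setminus\{o\}\to E^\perp$ so small that $|c|^2\psi<1$,
and put $B=A-\psi c$. On $\Gamma\setminus\{o\}$ we have
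$|A-B|^2<\psi=|A|^2-m^2$, and therefore
\begin{equation}\label{eqn:AB}
2\langle A,B\rangle>|B|^2+m^2\geq2m|B|.
\end{equation}
Also $B(o)=-ma_p$. Thus $s=-B/|B|:\Gamma\to S$ is well defined, and
$s(o)=a_p$. Set
\[ \Gamma_p=\{(\sigma,\gamma)\in\Sigma\times\Gamma:\pi(\sigma)=s(\gamma)\},
   \qquad h_p(\sigma,\gamma)=\Phi(\sigma,h(\gamma)). \]
By the choice of $c$ and since $B^\perp(o)\neq0$, zero is a regular value of
$B^\perp$. This means that $s$ is transversal to $S\cap E$. Now $\pi$ is a
diffeomorphism over $S\setminus E$, while over $S\cap E$ the image of its
differential contains the tangent space of $S\cap E$. Hence $s$ is
transversal to $\pi$, and $\Gamma_p$ is a closed $k$-manifold. It is the
blow-up of $\Gamma$ along $s^{-1}(E)$.

By~(\ref{eqn:AB}),
\[ f_q(h_p(\sigma,\gamma))=\langle s(\gamma),A(\gamma)\rangle<-m=f_q(p)
   \qquad\mbox{for }\gamma\neq o. \]
The only point of $\Gamma_p$ with $\gamma=o$ is $(\sigma_p,o)$. Near this
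point $\Gamma_p$ is a graph over $\Gamma$, so $h_p$ is an immersion there.
Thus $h_p$ is a linking cycle, and Theorem~\ref{thm:main} is proved. \EPf

In homology the blow-up of $\Gamma$ and the vector $c$ can be dispensed with.
The basis is then represented by the iterated bundles $\{\sigma\}\times\Gamma$
and $\Sigma\times\Gamma$, where $\Gamma$ runs through the cycles of Bott and
Samelson in $F$:

\begin{cor}
For $\sigma\in\Sigma^\circ$ and $\omega\in H_*(F)$, put
$i(\omega)=\Phi_*([\sigma]\times\omega)$ and
$j(\omega)=\Phi_*([\Sigma]\times\omega)$. Then
\[ i\oplus j:H_\lambda(F)\oplus H_{\lambda-N+1}(F)\to H_\lambda(M) \]
is an isomorphism for every $\lambda$.
\end{cor}

\Pf As $\dim\Gamma\leq\dim F\leq N-2$, the map $s$ is homotopic to the
constant $\pi(\sigma)$. We can take the homotopy transversal to $S\cap E$,
and its fiber product with $\pi$ is then a bordism from $\Gamma_p$ to
$\{\sigma\}\times\Gamma$ in $\Sigma\times\Gamma$. So the classes of all our
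linking cycles lie in the image of $i\oplus j$, which is therefore onto.
Since $\Phi$ is a diffeomorphism over $M^\circ$ and $i$ does not depend on
$\sigma$, the intersection numbers are $i(\omega)\cdot i(\omega')=0$ and
$i(\omega)\cdot j(\omega')=\omega\cdot\omega'$. Injectivity now follows from
Poincar\'e duality on $F$. \EPf

\noindent\textbf{Question } Is there an analogue of $\Phi$ for the
inhomogeneous leaves of the composed Clifford foliations of~\cite{R}, where
no group is available to supply the rotations $g_\sigma$?

\end{document}
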